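# A short proof of the classification of skew product groups for monolithic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachratý, Conder and Verret described the finite groups $G=BY$ in which $B$ is monolithic and $Y$ is cyclic and core-free. We give a short proof of their full theorem. The original proof uses Li and Praeger's structure theory of permutation groups with a regular cyclic subgroup, including the imprimitive ones. We need only the older list of primitive groups containing a full cycle. The proof uses no induction and no analysis of abelian minimal normal subgroups.

## 1. The theorem and previous work

All groups are finite. The *core* of a subgroup $H$ in $G$ is the intersection of its conjugates, and $H$ is *core-free* if its core is trivial. A group is *monolithic* if it has a unique minimal normal subgroup, called its *monolith*, and this subgroup is non-abelian.

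**Theorem** (Bachratý–Conder–Verret [1, Theorem 1.1]). *Let $G=BY$ with $B\cap Y=1$, where $B$ is monolithic with monolith $A$, and $Y$ is cyclic and core-free in $G$.*

**(I)** *If $B$ is core-free in $G$, then, up to isomorphism, $(G,B,Y)$ is one of:*

1. $(\mathrm{Sym}(n),\ \mathrm{Sym}(n-1),\ \mathrm C_n)$ *with $n\ge 6$;*
2. $(\mathrm{Alt}(n),\ \mathrm{Alt}(n-1),\ \mathrm C_n)$ *with $n\ge 7$ odd;*
3. $(\mathrm{PSL}(2,11),\ \mathrm{Alt}(5),\ \mathrm C_{11})$;
4. $(\mathrm M_{11},\ \mathrm M_{10},\ \mathrm C_{11})$;
5. $(\mathrm M_{23},\ \mathrm M_{22},\ \mathrm C_{23})$.

**(II)** *If $B$ is not core-free in $G$, then $A\trianglelefteq G$, and $Z=C_Y(A)$ is either trivial or of order less than $|B:A|$.*

### Previous proofs

To my knowledge, [1] contains the only earlier proof of the full theorem. Most of the work lies in (I), which is proved there in three stages. (Numbering follows the arXiv version.)

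- Proposition 3.8 shows that $G$ has a unique minimal normal subgroup. It uses an order formula for normal subgroups of factorised groups, Itô's theorem on products of abelian groups, and the exponent of a Sylow $p$-subgroup of $\mathrm{GL}(n,p)$. Separate arguments treat $\mathrm{SL}(2,p)$ and $\mathrm{AGL}(3,2)$.
- Corollary 3.9 shows that $G$ is almost simple, by an induction with three cases. It uses the results of Li and Praeger [7] on groups with a regular cyclic subgroup: the classification of the quasiprimitive ones, the classification of the imprimitive ones with a transitive minimal normal subgroup, and a structure theorem for intransitive minimal normal subgroups.
- Li and Praeger's classification of the almost simple groups with a regular cyclic subgroup then gives the list.

Chen, Du and Li [2] later treated the case where $B$ is a direct power of a non-abelian simple group. In the core-free case they prove primitivity using a minimal block system and a minimal counterexample. Their argument uses the fact that normal subgroups of $B$ are again such powers. It applies to a monolithic $B$ only when $B$ is simple.

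### What is new

The contribution of this paper is a direct proof of (I) that replaces all three stages above. We choose a subgroup $H$ in which $B$ is maximal and make two observations.

- The short lemma that gives $A\trianglelefteq G$ in (II) also shows that $B$ is core-free in $H$. So $H$ is a primitive group, and hence one of the groups in (1)–(5).
- These groups are themselves monolithic. The argument for (II) therefore applies to $G=HY$, and it forces $H=G$.

The proof does not use [7], Itô's theorem, or any lemma of [1]. Apart from classical facts about the groups that occur, it uses two published theorems, stated in Section 2. Both are already among the inputs of [1].

Some ideas come from earlier work. In (II), the idea of applying Lucchini's inequality in a quotient is from [1], and we only shorten that argument. Choosing $H$ amounts to choosing a minimal block, as in [2] and [9]. Automorphisms that centralise a full cycle are also considered in [2, proof of Lemma 3.2] and by Muzychuk and Ponomarenko [9, Lemma 2.2].

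## 2. The two cited theorems

The first is elementary; a textbook proof is in [5, Theorem 2.20].

**Lucchini's inequality** [8]. *If $U$ is a cyclic, core-free, proper subgroup of a group $\Gamma$, then $|U|<|\Gamma:U|$.*

The second depends on the classification of finite simple groups.

**The Feit–Jones list** ([4]; [6, Theorem 3]). *A primitive permutation group $H$ of degree $n\geq 2$ with a regular cyclic subgroup is one of the following:*

- (a) $\mathrm C_p\le H\le \mathrm{AGL}(1,p)$, *with $n=p$ prime;*
- (b) $\mathrm{Sym}(n)$, *or* $\mathrm{Alt}(n)$ *with $n$ odd;*
- (c) $\mathrm{PGL}(d,q)\le H\le \mathrm{P\Gamma L}(d,q)$ *with $d\ge2$, acting on the $n=(q^d-1)/(q-1)$ points of a projective space;*
- (d) $\mathrm{PSL}(2,11)$, $\mathrm M_{11}$ *or* $\mathrm M_{23}$, *with $n=11$, $11$ or $23$ respectively.*

We read off what we need. The automorphism groups used below can be found in [3] and [10].

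**Lemma 1.** *Let $H$ be a primitive group of degree $n\ge2$, with a regular cyclic subgroup $X$ and point stabiliser $B$.*

- (i) *Every normal subgroup of $H$ that meets $B$ trivially is soluble.*
- (ii) *If $B$ is monolithic, then $(H,B,X)$ is one of the triples (1)–(5). Moreover, $H$ is almost simple, its socle $T$ has index at most $2$, and $X$ is its own centraliser in $\mathrm{Aut}(T)$.*

*Proof.* (i) Each insoluble group in the list has a non-abelian simple, $2$-transitive socle. Every non-trivial normal subgroup of such a group contains the socle, and so meets $B$ non-trivially.

(ii) In case (a), and in case (b) with $n\le5$, the group $B$ is soluble. In case (c), the transvections centred at the fixed point form an abelian normal subgroup of $B$ of order $q^{d-1}$. In none of these cases is $B$ monolithic. The remaining cases are (1)–(5), where $H$ is almost simple and $|H:T|\le 2$.

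For the centraliser, recall that an $n$-cycle commutes in $\mathrm{Sym}(n)$ only with its own powers. This settles $T=\mathrm{Alt}(n)$ with $n\ge7$, $T=\mathrm M_{11}$ and $T=\mathrm M_{23}$, whose automorphism groups are $\mathrm{Sym}(n)$, $\mathrm M_{11}$ and $\mathrm M_{23}$. It also settles $T=\mathrm{Alt}(6)$, since $\mathrm{Aut}(T)=\mathrm{Aut}(\mathrm{Sym}(6))$ and the outer automorphisms of $\mathrm{Sym}(6)$ send $6$-cycles to elements of cycle type $(3,2,1)$. Finally, $\mathrm{Aut}(\mathrm{PSL}(2,11))=\mathrm{PGL}(2,11)$, in which subgroups of order $11$ are self-centralising. $\square$

## 3. Proof of the theorem

A non-abelian minimal normal subgroup is a direct product of non-abelian simple groups. Hence it is insoluble and has no non-trivial abelian normal subgroup. If $B$ is monolithic with monolith $A$, then every non-trivial normal subgroup of $B$ contains $A$. In particular, $C_B(A)=1$.

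**Lemma 2.** *Let $B\le G$, and let $A$ be a non-abelian minimal normal subgroup of $B$. If $A\trianglelefteq K\trianglelefteq G$ and $C_K(A)$ is soluble, then $A\trianglelefteq G$.*

*Proof.* Let $M$ be the product of the non-abelian minimal normal subgroups of $K$. It is characteristic in $K$, so $M\trianglelefteq G$. None of these minimal normal subgroups centralises $A$, because $C_K(A)$ is soluble. So each of them meets $A$ non-trivially, and therefore lies in $A$. There is at least one of them, since any minimal normal subgroup of $K$ inside $A$ is non-abelian. Thus $1\ne M\le A$, and the minimality of $A$ in $B$ gives $A=M$. $\square$

### Proof of (II)

We prove (II) without assuming that $B\cap Y=1$, as we shall need it in that form.

The core $K$ of $B$ contains $A$, and $C_K(A)=1$. So $A\trianglelefteq G$ by Lemma 2.

Let $L$ be the core of $AY$ in $G$. Then $A\le L$ and $L/A$ is cyclic. The subgroup $C_L(A)$ is normal in $G$. It meets $A$ trivially, so it embeds in $L/A$ and is cyclic. Its subgroup $Z\cap L$ is therefore also normal in $G$. Since $Y$ is core-free, $Z\cap L=1$.

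If $L=AY$, this says that $Z=1$. Otherwise $AY/L$ is a cyclic, core-free, proper subgroup of $G/L$, and Lucchini's inequality gives
$$|Z|\le |AY:L|<|G:AY|=|B:B\cap AY|\le |B:A|. \qquad\square$$

### Proof of (I)

As $B$ is non-trivial and core-free, $B\ne G$. Choose a subgroup $H\le G$ in which $B$ is maximal. Put $X=H\cap Y$, and let $K$ be the core of $H$ in $G$. By Dedekind's law, $H=BX$. Thus $X\neq1$, the group $H$ acts primitively on the cosets of $B$ in $H$, and $X$ acts regularly on them.

**Step 1: $A\le K$.** Since $G=HY$, every conjugate of $H$ has the form $H^y$ with $y\in Y$, and so contains $X^y=X$. Hence $X\le K$, and Dedekind's law gives $K=(K\cap B)X$. As $Y$ is core-free, $K\ne X$. So $K\cap B$ is a non-trivial normal subgroup of $B$, and it contains $A$.

**Step 2: $B$ is core-free in $H$.** Suppose that the core $R$ of $B$ in $H$ is non-trivial. Then $A\le R$ and $C_R(A)=1$, so Lemma 2, applied in $H$, gives $A\trianglelefteq H$. Therefore $C=C_K(A)$ is normal in $H$, and $C\cap B=1$.

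In the primitive group $H/R$, the normal subgroup $CR/R\cong C$ meets the point stabiliser $B/R$ trivially, because $CR\cap B=(C\cap B)R=R$. So $C$ is soluble by Lemma 1(i). By Step 1 we have $A\trianglelefteq K\trianglelefteq G$, and Lemma 2 now gives $A\trianglelefteq G$. This contradicts the assumption that $B$ is core-free in $G$.

**Step 3: $H=G$.** By Step 2 and Lemma 1(ii), the triple $(H,B,X)$ is one of (1)–(5). In particular, $H$ is monolithic, and its monolith $T$ has index at most $2$. Also $H$ is not core-free in $G$, by Step 1.

Apply (II) to the factorisation $G=HY$. It gives $T\trianglelefteq G$ and, since $|H:T|\le2$, it gives $C_Y(T)=1$. So conjugation embeds the abelian group $Y$ in $\mathrm{Aut}(T)$. By Lemma 1(ii), its subgroup $X$ is self-centralising there. Hence $Y=X$ and $G=BX=H$, so $(G,B,Y)$ is one of (1)–(5). $\square$

## 4. Remarks on the inputs

**Lucchini's inequality is needed only for the bound in (II).** Step 3 uses (II) only when the monolith has index at most $2$. In that case the subgroup $AY$ in the proof of (II) has index at most $2$ in $G$. It is then normal, so $L=AY$ and the inequality is not invoked.

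**Some classification of primitive groups is unavoidable.** Let $G$ be primitive, with a regular cyclic subgroup $Y$ and a monolithic point stabiliser $B$. If $Y$ had a non-trivial core, that core would be transitive and so equal to $Y$. Then $B$ would embed in the abelian group $\mathrm{Aut}(Y)$, which is impossible. So $Y$ is core-free and (I) applies. The theorem thus contains the part of the Feit–Jones list with monolithic stabiliser, and any proof must cite or reprove that part. The rest of (I) is the assertion that no imprimitive examples exist, which is what Steps 1–3 prove.
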